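\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OF}{\mathfrak o}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\FJ}{\mathcal{FJ}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
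\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\mm}{\mathbf m}
\newcommand{\uu}{\mathbf u}
\newcommand{\dd}{\mathbf d}
\newcommand{\bs}{\backslash}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title[Fourier--Jacobi coefficients of arbitrary index and degree]{Norms of Fourier--Jacobi coefficients of arbitrary index and degree, and the refined Gan--Gross--Prasad conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the local Fourier--Jacobi integrals of spherical vectors on $\Sp_{2n}$ against all tempered representations of $\Mp_{2n-2}$, for every index and every residue characteristic. Assuming Xue's refined Gan--Gross--Prasad conjecture, we deduce an exact formula, in terms of central $L$-values, for the norm of every Fourier--Jacobi coefficient of a Siegel eigenform of general type, of any degree $n$ and weight $k\ge2n$. Under the same conjecture, Paul, Pitale, Saha and Schmidt had treated degree $2$ and odd squarefree index. The dependence of the formula on the index is proved without the conjecture.
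\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $n\ge2$, and let $F\in S_k(\Sp_{2n}(\Z))$ be a Hecke eigenform. The expansion
\[
F(\mat{\tau}{{}^tz}{z}{\tau'})=\sum_{m\ge1}\phi_m(\tau,z)e^{2\pi im\tau'}
\]
defines Jacobi cusp forms $\phi_m$ of weight $k$, index $m$ and degree $n-1$. If $n=2$ and $k$ is even, the theta decomposition $\phi_m=\sum_{\nu\bmod 2m}h_\nu\theta_{m,\nu}$ also gives a form $f_m(\tau)=\sum_\nu h_\nu(4m\tau)$ in $S_{k-1/2}(\Gamma_0(4m))$.

Paul, Pitale, Saha and Schmidt \cite[Theorem 1.1]{PPSS} expressed $\langle f_m,f_m\rangle/\langle F,F\rangle$ as a sum of central $L$-values for odd squarefree $m$, assuming the refined Gan--Gross--Prasad (GGP) conjecture of Xue \cite{Xue}. They left higher degree as a problem. Here we remove the restrictions on the index and on the degree. We also determine the norm of $\phi_m$ itself, of which $f_m$ in general sees only a part.

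Write $\|F\|^2$ and $\|\phi_m\|^2$ for the mean values of
\[
|F(Z)|^2\det(\operatorname{Im}Z)^k\quad\text{and}\quad|\phi_m(\tau,z)|^2\det(v)^ke^{-4\pi m\,yv^{-1}\,{}^ty}\qquad(v=\operatorname{Im}\tau,\ y=\operatorname{Im}z)
\]
with respect to the invariant probability measures. Let $\pi_F$ be the automorphic representation of $F$, and let $X_p=(X_{p,1},\dots,X_{p,n})$ be its Satake parameter, so that the standard parameter is $\{1,X_{p,i}^{\pm1}\}$. We call $F$ \emph{of general type} if $\pi_F$ has a cuspidal strong transfer to $\GL_{2n+1}$. For $n=2$ this says that $F$ is not a Saito--Kurokawa lift \cite{PSS}.

Jacobi cusp forms decompose orthogonally according to the genuine cuspidal representations $\sigma$ of $\Mp_{2n-2}(\A)$; see Section~\ref{s:adelic}. We write $\phi_m=\sum_\sigma\phi_m^\sigma$. A tempered $\sigma$ transfers to an isobaric representation $\eta$ of $\GL_{2n-2}(\A)$, with $b(\sigma)$ cuspidal summands, say. Let $\B_k(C)$ be the set of tempered $\sigma$ that occur in weight $k$ for some index and for which $\eta$ has conductor $C$. Write $L(s,\eta_p)=\prod_a(1-t_{p,a}p^{-s})^{-1}$, and put
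\[
L^\flat(s,\eta,\Sym^2)=\prod_p\prod_{a\le a'}(1-t_{p,a}t_{p,a'}p^{-s})^{-1},\qquad
\LL(F,\sigma)=\frac{L(\frac12,\pi_F\times\eta)}{L(1,\pi_F,\Ad)\,L^\flat(1,\eta,\Sym^2)}.
\]
Archimedean factors are omitted throughout. The function $L^\flat$ can differ from the symmetric square $L$-function only at primes dividing $C$.

Our local factors are orthogonal polynomials. Fix $p$, and let $Q(T)=\prod_a(1-p^{-1/2}t_{p,a}T)$. Orthonormalize the functions $T^\ell-T^{-\ell}$, for $\ell=\frac12,\frac32,\dots$ and separately for $\ell=1,2,\dots$, with respect to the measure $|Q(T)|^{-2}\frac{d\theta}{4\pi}$, where $T=e^{i\theta}$ and $0\le\theta\le2\pi$. Call the resulting functions $B_\ell$. One has
\begin{equation}\label{e:BS}
B_\ell(T)=T^\ell Q(T^{-1})-T^{-\ell}Q(T)\qquad\text{if }2\ell>\deg Q .
\end{equation}
Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ have all its entries in $\Z$ or all in $\frac12+\Z$. Set
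\begin{equation}\label{e:P}
P_\lambda(X)=\frac{\det\big(B_{\lambda_j+n-j+1/2}(X_i)\big)}{\det\big(B_{n-j+1/2}(X_i)\big)},\qquad
R_{F,\sigma}(N)=\prod_{p\mid N}\ \sum_{2\lambda_1=v_p(N)}|P_\lambda(X_p)|^2 .
\end{equation}

\begin{theorem}\label{t:main}
Let $F\in S_k(\Sp_{2n}(\Z))$ be a Hecke eigenform of general type with $k\ge2n$. Assume the refined GGP conjecture (Conjecture~\ref{c:GGP} below). Then, for every $m\ge1$,
\[
\frac{\|\phi_m\|^2}{\|F\|^2}=\frac{(4\pi)^k\,\zeta(2)\zeta(4)\cdots\zeta(2n)}{\Gamma(k)\,D_{n,k}}\;m^{k-n}\sum_{C\mid m}\ \sum_{\sigma\in\B_k(C)}\frac{\LL(F,\sigma)}{2^{b(\sigma)}}\,R_{F,\sigma}(m/C),
\]
where $D_{n,k}=\prod_{i=1}^{n-1}|\zeta(1-2i)|\prod_{1\le i\le j\le n-1}\frac{2k-1-i-j}{i+j}$.
\end{theorem}

Now let $n=2$. By \cite{SZ} we may identify $\B_k(C)$ with the set of newforms $f$ of weight $2k-2$, level $C$ and root number $-1$; then $\eta=\pi_f$. Let $\B_k^+(C)$ consist of those $f$ whose Atkin--Lehner eigenvalues are all $1$. If $Q(T)=1-aT+bT^2$, the two polynomials not covered by \eqref{e:BS} are
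\begin{equation}\label{e:small}
B_{1/2}=\sqrt{(1-b)(1+a+b)}\,(T^{1/2}-T^{-1/2}),\qquad B_1=\sqrt{1-b}\,(T-T^{-1}).
\end{equation}
Put $A_f(l,d)=\prod_pP_{(v_p(d)+v_p(l)/2,\;v_p(l)/2)}(X_p)$. As in \cite{PPSS}, we let $\langle F,F\rangle=\frac{\pi^3}{270}\|F\|^2$, and we divide Petersson integrals on the upper half-plane by the index of the group in $\SL_2(\Z)$.

\begin{theorem}\label{t:two}
Let $F\in S_k(\Sp_4(\Z))$ be a Hecke eigenform of general type, and assume Conjecture~\ref{c:GGP}. Then, for every $m\ge1$,
\begin{equation}\label{e:phi2}
\frac{\|\phi_m\|^2}{\|F\|^2}=\frac{4^k\pi^{k+6}\,m^{k-2}}{45(2k-3)\Gamma(k)}\sum_{Cld^2=m}\ \sum_{f\in\B_k(C)}\LL(F,f)A_f(l,d)^2 .
\end{equation}
If $k$ is even, then also
\begin{equation}\label{e:fm}
\frac{\langle f_m,f_m\rangle}{\langle F,F\rangle}=\frac{8\pi^{k+4}}{(2k-3)\Gamma(k)}\sum_{Cld^2=m}\frac1d\prod_{p^e\parallel Cl}\frac2{p^e+p^{e-1}}\sum_{f\in\B^+_k(C)}\LL(F,f)A_f(l,d)^2 .
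\end{equation}
\end{theorem}

For squarefree $m$ only $d=1$ occurs, and $P_{(1/2,1/2)}^2=\prod_i(X_i^{1/2}+X_i^{-1/2})^2/Q(-1)$. So for odd squarefree $m$, the sum in \eqref{e:fm} is the one in \cite[Theorem 1.1]{PPSS}. The constant in front is discussed in Remark~\ref{r:constant}.

We do not prove Conjecture~\ref{c:GGP}, so Theorems~\ref{t:main} and~\ref{t:two} remain conditional. The conjecture is used only at $m=C$, because of the following result, which does not assume it.

\begin{theorem}\label{t:index}
Let $F\in S_k(\Sp_{2n}(\Z))$, $k>n$, be any Hecke eigenform, and let $\sigma\in\B_k(C)$. Then $\phi_m^\sigma=0$ unless $C\mid m$, and in that case
\[
\|\phi_m^\sigma\|^2=(m/C)^{k-n}R_{F,\sigma}(m/C)\,\|\phi_C^\sigma\|^2 .
\]
\end{theorem}

For Saito--Kurokawa lifts, the ratio $\|\phi_m\|^2/\|\phi_1\|^2$ was found by Kohnen and Skoruppa \cite{KS}.

\subsection{The refined Gan--Gross--Prasad conjecture}
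Let $J=\Sp_{2n-2}\ltimes H\subset\Sp_{2n}$ be the Jacobi group. Let $\psi$ be the character of $\Q\bs\A$ with $\psi_\infty(x)=e^{2\pi ix}$, and let $\omega_\psi$ be the Schr\"odinger--Weil representation. Parameters of metaplectic representations are always taken with respect to $\psi$. Multiplying by theta functions realizes $\rho=\sigma\otimes\omega_{\psi^{-1}}$ on $J(\Q)\bs J(\A)$. For a cusp form $\Psi$ on $\Sp_{2n}(\A)$ and $\xi\in\rho$, put
\[
\FJ(\Psi,\xi)=\int_{J(\Q)\bs J(\A)}\Psi(g)\xi(g)\,dg .
\]
We give volume $1$ to all adelic quotients, to $J(\Z_p)$, and to $J(\Z)\bs J(\R)$. We need the following case of the conjecture of \cite{Xue}, which we state in the normalization of Ichino and Ikeda.

\begin{conjecture}\label{c:GGP}
Let $\pi$ be a tempered cuspidal representation of $\Sp_{2n}(\A)$ with cuspidal transfer to $\GL_{2n+1}$, and let $\sigma$ be tempered. Let $\Psi=\otimes\Psi_v\in\pi$ and $\xi=\otimes\xi_v\in\rho$ be unit vectors with unit local components. Then, for a sufficiently large finite set $S$ of places,
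\[
|\FJ(\Psi,\xi)|^2=\frac{\prod_{i=1}^n\zeta^S(2i)}{2^{b(\sigma)}}\,\frac{L^S(\frac12,\pi\times\eta)}{L^S(1,\pi,\Ad)L^S(1,\eta,\Sym^2)}\prod_{v\in S}\int_{J(\Q_v)}\langle g\Psi_v,\Psi_v\rangle\langle g\xi_v,\xi_v\rangle\,dg .
\]
\end{conjecture}

\begin{remark}\label{r:constant}
The version for $n=2$ printed in \cite[Conjecture 1]{PPSS} has an additional factor $\pi/6$ (the completed zeta value at $2$) on the right. If one assumes that version, the same proofs give \eqref{e:phi2} and \eqref{e:fm} multiplied by $\pi/6$, and \eqref{e:fm} then specializes exactly to \cite[Theorem 1.1]{PPSS}.

A formal check supports the normalization used here. Let $F$ be the Saito--Kurokawa lift of $f$, and interpret $\LL(F,f)$ by shifting all three arguments by $s$ and letting $s\to0$. The functional equation of the symmetric square gives the value $3(2k-3)/(\pi^4L(\frac32,\pi_f))$. The corresponding term of \eqref{e:fm} for $m=1$ is $24\pi^k/(\Gamma(k)L(\frac32,\pi_f))$. This is the Kohnen--Skoruppa formula as quoted in \cite[\S1.1]{PPSS}.
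\end{remark}

\subsection{The local integrals}
In \cite{PPSS} the local integral is evaluated for $n=2$, odd $p$ and $v_p(m)=1$, by summing Macdonald's formula over fifty regions. We treat all indices at once. The fixed vectors of all indices in $\rho_p$ form a module over the spherical Hecke algebra of $\mathrm{PGSp}_{2n}$. A Rankin--Selberg integral shows that this module is free of rank one, with spectral measure proportional to $L(\frac12,\pi\times\eta)$ times the Sato--Tate measure. The index corresponds to the degree of a polynomial, and different indices are orthogonal. This forces \eqref{e:P}; see Theorem~\ref{t:local}.

Several ingredients come from earlier work. The passage from fixed vectors to symmetric polynomials is due to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}; see Cheng \cite{Cheng} for orthogonal groups. Tempered GGP integrals are used to detect fixed vectors in \cite{AOY,Atobe}, following \cite[Lemma 12.5]{GS}. Their interpretation as Plancherel densities is in \cite{SV}, and Dang \cite{Dang} studies them at newforms of unitary groups. For local newforms on $\Mp_2$, see \cite{Ishimoto}. Polynomials like $P_\lambda$ are studied in \cite{DMR}.

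\subsection{The global identity and its consequences}
For $n\ge3$ there are non-tempered $\sigma$, about which Conjecture~\ref{c:GGP} says nothing. Proposition~\ref{p:nontempered} shows that they do not contribute to $\phi_m$, as predicted by \cite{GGP2}. This is the only use of the inequality $k\ge2n$. For $n\ge3$ we rely on Gan and Ichino \cite{GI}, and hence on Arthur's classification for odd orthogonal groups.

In degree $2$, having every index gives an equivalent form of Kohnen's conjecture \cite{Kohnen} on the growth of $\|\phi_m\|$. It also makes the non-vanishing result of \cite{PPSS} effective.

\begin{corollary}\label{c:apps}
Let $F$ be as in Theorem~\ref{t:two}, and assume Conjecture~\ref{c:GGP}.
\begin{enumerate}
\item The bound $\|\phi_m\|^2\ll_{F,\epsilon}m^{k-1+\epsilon}$ holds for all $m$ if and only if
\[
\sum_{f\in\B_k(C)}L(\tfrac12,\pi_F\times\pi_f)\ll_{F,\epsilon}C^{1+\epsilon}\quad\text{for all }C.
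\]
In that case, and in particular under the Lindel\"of hypothesis, $\langle f_m,f_m\rangle\ll_{F,\epsilon}m^\epsilon$ for all $m$.
\item There is a newform $f$ of weight $2k-2$ and level at most $k/10$ with $L(\frac12,\pi_F\times\pi_f)\ne0$.
\end{enumerate}
\end{corollary}

\section{Local calculations}\label{s:local}

\subsection{Notation}
Let $E$ be a finite extension of $\Q_p$, where $p=2$ is allowed. Let $\OF$, $\varpi$, $q$ have their usual meaning, and let $\psi$ have conductor $\OF$. Put $r=n-1$. The group $\mathrm{GSp}_{2n}$ is defined by $\mat{0}{1_n}{-1_n}{0}$ and acts on row vectors, with standard basis $e_1,\dots,e_n,e_1^*,\dots,e_n^*$. Write
\[
\mm(a)=\mat{a}{}{}{{}^ta^{-1}},\quad\uu(b)=\mat{1}{b}{}{1},\quad\dd(t)=\mat{t1_n}{}{}{1_n},\quad
h(x,y,z)=\left[\begin{smallmatrix}1_r&&&{}^ty\\x&1&y&z\\&&1_r&-{}^tx\\&&&1\end{smallmatrix}\right].
\]
The stabilizer of $e_n^*$ in $\Sp_{2n}(E)$ is $J=G'\ltimes H$, where $G'=\Sp_{2r}(E)$ and $H=\{h(x,y,z)\}$. For matrices of size $r$, the symbols $\mm(a)$ and $\uu(b)$ denote elements of $G'$.

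Let $G=\mathrm{PGSp}_{2n}(E)\supset J$, let $K=\mathrm{PGSp}_{2n}(\OF)$, and let $\dd_j=\dd(\varpi^j)$. Since $J\rtimes\dd(E^\times)$ is the Klingen parabolic subgroup,
\[
G=\bigsqcup_{j\in\Z}J\dd_jK,\qquad K_j:=J\cap\dd_jK\dd_j^{-1}=\dd_jJ(\OF)\dd_j^{-1}.
\]
We give $J(\OF)$ volume $1$, so that $K_j$ has volume $q^{-jn}$.

A Satake parameter $X\in(\C^\times)^n$ always comes with square roots $X_i^{1/2}$, which the Weyl group permutes and inverts. Put $Y=\prod X_i^{1/2}$. Let $\pi_X$ be the principal series of $G$ induced from the unramified character $\diag(\varpi^\nu,\varpi^{e-\nu})\mapsto X^\nu Y^{-e}$, where $\nu\in\Z^n$ and $e\in\Z$. Let $\Phi_X$ be its spherical function.

We identify the spherical Hecke algebra $\HH$ of $G$ with the span of the irreducible characters $\chi_\lambda$ of $\mathrm{Spin}_{2n+1}$. For $e\in\Z$ put
\[
\HH_e=\{P\in\HH:\ Y^eP\in\C[X_1,\dots,X_n]\}=\operatorname{span}\{\chi_\lambda:\ 2\lambda_1\le e,\ 2\lambda_1\equiv e\bmod2\}.
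\]
Let $\mu_\ST$ be the Sato--Tate measure on the torus of unitary $X$, and let $\Delta=\prod_{i=1}^n(1-q^{-2i})^{-1}$. Macdonald's Plancherel formula \cite{Mac} gives
\begin{equation}\label{e:planch}
\Delta^{-1}\int\Phi_X(g)\,L(1,\pi_X,\Ad)\,d\mu_\ST(X)=\mathbf 1_K(g).
\end{equation}

The representation $\omega_\psi$ acts on $\mathcal S(E^r)$ by
\begin{gather*}
\omega_\psi(h(x,y,z))\varphi(s)=\psi(z+x\,{}^ty+2s\,{}^ty)\varphi(s+x),\\
\omega_\psi(\uu(b))\varphi(s)=\psi(sb\,{}^ts)\varphi(s),\qquad\omega_\psi(\mm(a))\varphi(s)=\chi_\psi(a)|\det a|^{1/2}\varphi(sa),
\end{gather*}
where $\chi_\psi$ is the usual genuine character.

Fix an irreducible tempered genuine representation $\sigma$ of $\Mp_{2r}(E)$, and let $\rho=\sigma\otimes\omega_{\psi^{-1}}$. Let $\eta$ be the parameter of $\sigma$ (see \cite{GS}), and let $c$ be its conductor exponent. Define $t_a$, $Q$, $L^\flat$ and $P_\lambda$ as in the introduction, with $q$ in place of $p$. As $\eta$ is tempered and self-dual, $|t_a|\le1$ and $Q$ has real coefficients.

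We call $\sigma$ \emph{generic} if it has a non-zero Whittaker functional $\mathrm{wh}$ for the character
\[
\mm(a)\uu(b)\mapsto\psi(-a_{12}-\dots-a_{r-1,r}+b_{rr}/4)\qquad(a\text{ upper unitriangular}).
\]
Such a functional is unique up to a scalar \cite{Szpruch}. We then put $s_0=(0,\dots,0,\frac12)$ and
\[
W_\xi(g)=(\mathrm{wh}\otimes\mathrm{ev}_{s_0})(\rho(g)\xi)\qquad(\xi\in\rho,\ g\in J).
\]

\subsection{The orthogonal polynomials}
\begin{lemma}\label{l:poly}
The measure
\[
d\mu_\eta(X)=\frac{L(\frac12,\pi_X\times\eta)}{L^\flat(1,\eta,\Sym^2)}\,d\mu_\ST(X)
\]
has mass $1$. With respect to it, the $P_\lambda$ with $2\lambda_1=e$ form an orthonormal basis of $\HH_e\ominus\HH_{e-2}$. Formulas \eqref{e:BS} and \eqref{e:small} hold. For unitary $X$ we have $\sum_{2\lambda_1=e}|P_\lambda(X)|^2\ll_n(1+e)^{O_n(1)}$.
\end{lemma}

\begin{proof}
The integral of $L(\frac12,\pi_X\times\eta)$ against $\mu_\ST$ is the multigraded Hilbert series of the invariants of $\SO_{2n+1}$ on at most $2r$ vectors, evaluated at the $q^{-1/2}t_a$. These invariants form a polynomial ring in the inner products. So the integral is $L^\flat(1,\eta,\Sym^2)$.

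The denominator in \eqref{e:P} is a constant multiple of the Weyl denominator, and
\begin{equation}\label{e:Lhalf}
L(\tfrac12,\pi_X\times\eta)=Q(1)^{-1}\prod_i|Q(X_i)|^{-2}\qquad(X\text{ unitary}).
\end{equation}
Expanding the determinants shows that the $P_\lambda$ of a given parity are orthogonal and have the same norm as $P_0=1$. Those of opposite parity are orthogonal by the symmetry $Y\mapsto-Y$. By Weyl's formula they are triangular in the $\chi_\lambda$, which gives the assertion about bases.

Let $\tilde B_\ell$ denote the right side of \eqref{e:BS}, for any $\ell>0$. Since $Q$ has no zero in the closed unit disc, for $0<\ell'\le\ell$ with $\ell-\ell'\in\Z$ we have
\[
\langle\tilde B_\ell,T^{\ell'}-T^{-\ell'}\rangle=\int_0^{2\pi}\frac{T^{\ell-\ell'}-T^{\ell+\ell'}}{Q(T)}\frac{d\theta}{2\pi}=\delta_{\ell\ell'}.
\]
If $2\ell>\deg Q$, the leading term of $\tilde B_\ell$ is $T^\ell$, and \eqref{e:BS} follows. For \eqref{e:small}, use $\tilde B_1=(1-b)(T-T^{-1})$ and $\tilde B_{1/2}+b\tilde B_{3/2}=(1-b)(1+a+b)(T^{1/2}-T^{-1/2})$.

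Finally, $d\mu_\eta/d\mu_\ST$ is bounded below in terms of $n$ alone. Hence on the diagonal the reproducing kernel of $\HH_e$ is $\ll_n\sum_{2\lambda_1\le e}|\chi_\lambda(X)|^2$, and the last claim follows from Weyl's dimension formula.
\end{proof}

\subsection{The main local theorem}
Let $V_j=\rho^{K_j}$. This is the local analogue of the space of Jacobi forms of index $\varpi^j$. It is zero for $j<0$, because of the central character. Form the orthogonal direct sum $M=\bigoplus_jV_j$.

Identify $\xi\in V_j$ with the element of $(\ind_J^G\rho)^K$ that is supported on $J\dd_jK$ and takes the value $q^{-jn/2}\xi$ at $\dd_j$. This makes $M=(\ind_J^G\rho)^K$ an $\HH$-module.

Let $\pi$ be a smooth representation of $G$, let $v_0\in\pi^K$ be an $\HH$-eigenvector with parameter $X$, and let $\beta$ be a $J$-invariant bilinear form on $\pi\times\rho$. Integration over $J\bs G$ turns $\beta$ into a $G$-invariant pairing of $\pi$ with $\ind_J^G\rho$. As $KgK=Kg^{-1}K$ for all $g$, the functional on $M$ given by
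\begin{equation}\label{e:eigen}
\ell(\xi)=q^{jn/2}\beta(\dd_jv_0,\xi)\quad(\xi\in V_j)\qquad\text{satisfies}\qquad\ell(T\xi)=T(X)\ell(\xi)\quad(T\in\HH).
\end{equation}

For unitary $X$, define a Hermitian form on $M$ by
\[
\alpha_X(\xi,\xi')=q^{(i+j)n/2}\int_J\Phi_X(\dd_j^{-1}g\dd_i)\langle\rho(g)\xi,\xi'\rangle\,dg\qquad(\xi\in V_i,\ \xi'\in V_j).
\]
Integrals of tempered matrix coefficients over $J$ converge absolutely \cite[Proposition 2.2.1]{Xue}. Since $|\Phi_X|\le\Phi_{(1,\dots,1)}$, the form is continuous in $X$, and \eqref{e:planch} gives
\begin{equation}\label{e:mass}
\Delta^{-1}\int\alpha_X(\xi,\xi')\,L(1,\pi_X,\Ad)\,d\mu_\ST(X)=\langle\xi,\xi'\rangle_M .
\end{equation}

\begin{theorem}\label{t:local}
If $\sigma$ is not generic, then $M=0$. If $\sigma$ is generic, there is an isomorphism of $\HH$-modules $P\colon M\to\HH$ with the following properties.
\begin{enumerate}
\item $P$ is an isometry for $\mu_\eta$, and $P(V_j)$ is spanned by the $P_\lambda$ with $2\lambda_1=j-c$.
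\item For unitary $X$ and all $\xi,\xi'\in M$,
\[
\alpha_X(\xi,\xi')=\Delta\,\frac{L(\frac12,\pi_X\times\eta)}{L(1,\pi_X,\Ad)L^\flat(1,\eta,\Sym^2)}\;P(\xi)(X)\,\overline{P(\xi')(X)} .
\]
\end{enumerate}
\end{theorem}

The proof takes up the next three subsections.

\subsection{Whittaker functions of fixed vectors}
We recall the Bernstein--Zelevinsky filtration \cite[\S3]{BZ}, ignoring twists by real powers of $|\det|$. Let $\Sigma$ be a smooth representation of the mirabolic subgroup $\mathcal P_d\subset\GL_d$. For $0\le i<d$, let $N_i$ be the standard unipotent radical of type $(i,1,\dots,1)$. Let $\Sigma_i$ be the $\GL_i$-module of coinvariants of $N_i$ for the character $\psi^{-1}(a_{i+1,i+2}+\dots+a_{d-1,d})$. Then $\Sigma$ has a filtration with graded pieces $\ind_{\GL_iN_i}^{\mathcal P_d}\Sigma_i$, and the piece $i=0$ is a submodule.

Let $\Gamma_t$ be the Gelfand--Graev representation of $\GL_t$. The compact induction of the $i$-th piece to $\GL_d$ is parabolically induced from $\Sigma_i\boxtimes\Gamma_{d-i}$. The restriction of the $i$-th piece to $\GL_{d-1}$ is parabolically induced from $\Sigma_i\boxtimes\Gamma_{d-1-i}$.

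\begin{lemma}\label{l:whit}
Let $0\ne\xi\in V_j$. Then $\sigma$ is generic, and $W_\xi(\mm(\varpi^\nu))\ne0$ for some $\nu\in\Z^r$. Every such $\nu$ satisfies $\nu_1\ge\dots\ge\nu_r\ge-j$.
\end{lemma}

\begin{proof}
The last assertion follows from the invariance of $\xi$ under $\mm(\GL_r(\OF))$ and $h(0,\varpi^j\OF^r,0)$.

The group $K'=K_j\cap G'$ is hyperspecial. For diagonal $a$ with $|a_i|\le1$, matrix coefficients of $\omega_{\psi^{-1}}$ at $\mm(a)$ are $O(|\det a|^{1/2})$. So matrix coefficients of $\rho$ are integrable over $G'$ against tempered ones. By the spherical Plancherel formula for $(G',K')$, the spherical transform of $\langle\rho(g)\xi,\xi\rangle$ is non-zero for an open set of unitary parameters $X'\in(\C^\times)^r$.

For such $X'$, integrating matrix coefficients gives a $G'$-map from $\rho$ to the principal series with parameter $X'$ that does not kill $\xi$. The image of $\xi$ is spherical, hence non-zero at the identity. Let $U=\{\uu(b)\}\subset G'$, and let $\Xi\subset\rho_U$ be the $\GL_r$-module generated by the image of $\xi$. By Frobenius reciprocity, a fixed twist $I(X')$ of the irreducible principal series of $\GL_r$ with parameter $X'$ is a quotient of $\Xi$.

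Now decompose $E^r$ into $\{0\}$ and the orbit of $s_0$. Up to twists this gives an exact sequence
\[
0\to\ind_{\mathcal P_r}^{\GL_r}\Sigma\to\rho_U\to\sigma_U\to0,
\]
where $\Sigma$ is the module of coinvariants of $\sigma$ for the character $\psi(b_{rr}/4)$ of $U$. Let $\Xi_0\subset\rho_U$ be the submodule induced from the piece $i=0$ of $\Sigma$. It is zero unless $\sigma$ is generic. If $\sigma$ is generic, the equivariant map $\xi'\mapsto W_{\xi'}|_{\GL_r}$ factors through $\rho_U$ and identifies $\Xi_0$ with $\Gamma_r$.

For $1\le i<r$, the module $\Sigma_i$ is, up to a twist, a quotient of the Jacquet module of $\sigma$ for the Levi subgroup $\GL_i\times\Sp_{2r-2i}$. So is $\Sigma_r:=\sigma_U$. These Jacquet modules have finite length, so $\varpi1_i$ satisfies a polynomial equation on $\Sigma_i$. Comparing cuspidal supports, we see that $I(X')$ can be a subquotient of $\rho_U/\Xi_0$ only if the product of some non-empty set of coordinates of $X'$ lies in a fixed finite set.

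Choose $X'$ in our open set for which this fails. Then $\Xi\cap\Xi_0\ne0$. Hence $\sigma$ is generic and $W_\xi|_{\GL_r}\ne0$, and the Iwasawa decomposition finishes the proof.
\end{proof}

From now on $\sigma$ is generic.

\subsection{The zeta integral}
Let $N\subset G$ consist of the $\mm(a)\uu(b)$ with $a$ upper unitriangular, and put $\psi_N(\mm(a)\uu(b))=\psi(a_{12}+\dots+a_{n-1,n})$. Let $\delta$ and $\delta'$ be the modulus characters of the Borel subgroups of $G$ and $G'$.

Let $w$ send $e_n$ to $e_n^*$ and $e_n^*$ to $-e_n$, and fix the other basis vectors. Then
\[
N_J:=J\cap w^{-1}Nw=(N\cap G')\cdot\{h(0,y,0)\},\qquad W_\xi(ug)=\psi_N(wuw^{-1})^{-1}W_\xi(g)\quad(u\in N_J).
\]
Let $s_\nu$ be the Schur function, taken to be $0$ unless $\nu$ is non-increasing. Define a function on $G$ by
\[
W_X(ut\kappa)=\psi_N(u)\,\delta(t)^{1/2}\,Y^{-e}s_\nu(X)\qquad\big(u\in N,\ t=\diag(\varpi^\nu,\varpi^{e-\nu}),\ \kappa\in K\big).
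\]
Let $\mathcal W_X$ be the span of its right translates $gW_X$. Put
\[
A(W,\xi)=\int_{N_J\bs J}W(wg)W_\xi(g)\,dg\qquad(W\in\mathcal W_X,\ \xi\in\rho).
\]

\begin{lemma}\label{l:zeta}
Suppose that $0<|X_i|\le1$ for all $i$.
\begin{enumerate}
\item The integral converges absolutely and defines a $J$-invariant form.
\item The functions $g\mapsto W(wg)$ on $J$ include all smooth functions with the same $N_J$-equivariance that have compact support modulo $N_J$. Consequently $A(\dd_jW_X,\xi)\ne0$ for some $j$ and some $\xi\in V_j$.
\item For $\xi\in V_j$, the function $Y^jA(\dd_jW_X,\xi)$ is a symmetric power series in $X_1,\dots,X_n$ that converges absolutely on the closed unit polydisc. At $X_n=0$ it equals
\begin{equation}\label{e:lead}
\sum_{\nu_1\ge\dots\ge\nu_r\ge-j}a_{j,\nu}\,W_\xi(\mm(\varpi^\nu))\,s_{(\nu_1+j,\dots,\nu_r+j)}(X_1,\dots,X_r)
\end{equation}
for certain constants $a_{j,\nu}>0$.
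\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g=\mm(a)h(x,0,z)\kappa$ with $a\in\GL_r$ diagonal and $\kappa\in\Sp_{2r}(\OF)$. The measure is a constant multiple of $\delta'(a)^{-1}|\det a|^{-1}d^\times a\,dx\,dz\,d\kappa$. By the standard bounds for tempered Whittaker functions, $W_\xi(g)$ vanishes unless $x$ and all $a_i$ are bounded, and it is $O(\delta'(a)^{1/2}|\det a|^{1/2-\epsilon})$.

The Iwasawa decomposition in $\SL_2$ then gives $wg\in N\mm(\diag(a,a_n))\Omega$, where $\Omega$ is a fixed compact set and $|a_n|=\max(1,|z|)^{-1}$. So $W(wg)$ vanishes unless $|a_r|\ll|a_n|$, and it is $O(\delta'(a)^{1/2}|\det a|^{1-\epsilon}|a_n|)$. The integral over $z$ contributes $O(|a_r|^{-\epsilon})$. What remains is $\int_{|a_i|\ll1}|\det a|^{1/2-3\epsilon}d^\times a<\infty$.

(2) As $W_X$ is symmetric in $X$, we may assume $|X_1|\le\dots\le|X_n|\le1$. Since $G$ is adjoint, unitary unramified principal series of its Levi subgroups are irreducible \cite{Keys}. Thus $\pi_X$ is a standard module with spherical Langlands quotient, and it is generated by its spherical vector.

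Write $\pi_X$ as induced from a principal series $I$ of the Levi subgroup of the Siegel parabolic $\mathbf P$. The Jacquet integral for $\GL_n$ maps $\pi_X$ onto the representation induced from the space $\mathcal W(I)$ of Whittaker functions. By the Casselman--Shalika formula, it sends the spherical vector to $\prod_{i<i'}(1-q^{-1}X_i/X_{i'})W_X\ne0$. So $\mathcal W_X$ is this whole induced representation.

The orbit $\mathbf PwJ$ is open, and $wJw^{-1}\cap\mathbf P=\mm(\mathcal P_n)\ltimes U$. By \cite[\S3]{BZ}, the restriction of $\mathcal W(I)$ to $\mathcal P_n$ contains all Whittaker functions of compact support. Sections supported in the open orbit now give the first claim, and hence $A\ne0$. Since $\mathcal W_X$ is spanned by the $J$-translates of the $\dd_jW_X$, some $A(\dd_jW_X,\xi)$ is non-zero. We may average $\xi$ over $K_j$.

(3) Let $g\in J$ and $g'=\dd_j^{-1}g\dd_j$. Write $wg\dd_j\in N\diag(\varpi^\nu,\varpi^{j-\nu})K$. Looking at the last $n$ rows gives
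\[
q^{\nu_n}=\min_{y\in E^r}\Big\|\Big(e_n+\sum_{i\le r}y_ie_i^*\Big)g'\Big\|=\min_{y\in E^r}\|e_nh(0,y,0)g'\|,
\]
where $\|\cdot\|$ is the maximum norm. The group $J$ preserves the $e_n$-coordinate of a vector, so $\nu_n\ge0$. Hence $Y^jW_X(wg\dd_j)$ is a multiple of a Schur polynomial. Schur polynomials have non-negative coefficients, so (1) at $X=(1,\dots,1)$ proves the first assertion.

At $X_n=0$ only the $g$ with $\nu_n=0$ contribute. For these, $e_nh(0,y,0)g'\in e_nH(\OF)$ for some $y$, which means that $h(0,y,0)g'\in G'H(\OF)$. So $g\in N_J\mm(\varpi^{\nu'})K_j$ for some $\nu'\in\Z^r$. Conversely, on this double coset $\nu=(\nu'_1+j,\dots,\nu'_r+j,0)$. This proves \eqref{e:lead}.
\end{proof}

The integral $A$ is the integral of Ginzburg, Rallis and Soudry \cite{GRS} for $\Mp_{2r}\times\GL_{r+1}$, and we quote its functional equation. Kaplan \cite{Kaplan} proved that its $\gamma$-factor is multiplicative and equals Shahidi's. By \cite{GS,JS}, that is the $\gamma$-factor of the parameter; see also \cite[\S\S3--4]{ILM}. Put
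\[
Z(X)=\prod_i(1-q^{-1}X_i)^{-1}\prod_{i<i'}(1-q^{-1}X_iX_{i'})^{-1}.
\]
By the Gindikin--Karpelevich formula, Shahidi's normalized intertwining operator sends $Z(X)W_X$ to $Z(X^{-1})W_{X^{-1}}$. So for unitary $X$, $g\in G$ and $\xi\in\rho$, the functional equation reads
\begin{equation}\label{e:fe}
Z(X^{-1})A(gW_{X^{-1}},\xi)=\varepsilon\prod_{i=1}^n\frac{X_i^{c+c_0}\,Q(X_i)}{Q(X_i^{-1})}\cdot Z(X)A(gW_X,\xi).
\end{equation}
Here $\varepsilon\ne0$ is independent of $X$. The integer $c_0$ is independent of $\sigma$. It accounts for the value at $2$ of the central character of $\GL_n$, which appears to a power that depends on conventions. We will see that $c_0=0$ in ours.

\subsection{Proof of Theorem~\ref{t:local}}
Put $c'=c+c_0$. For $\xi\in V_j$ define
\[
P(\xi)(X)=q^{jn/2}\,Y^{c'}Z(X)\prod_iQ(X_i)\cdot A(\dd_jW_X,\xi),
\]
and extend $P$ linearly to $M$. It is $\HH$-linear by \eqref{e:eigen}.

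\medskip\noindent\emph{Step 1: $P(\xi)$ is a Laurent polynomial.}
Let $\xi\in V_j$. By Lemma~\ref{l:zeta}(3), all exponents in the Fourier expansion of $P(\xi)$ on the compact torus are at least $-(j-c')/2$. By \eqref{e:fe},
\begin{equation}\label{e:inv}
P(\xi)(X^{-1})=\varepsilon P(\xi)(X),
\end{equation}
so they are also at most $(j-c')/2$. Thus $Y^{j-c'}P(\xi)$ is a symmetric polynomial.

By Lemma~\ref{l:zeta}(2), the $P(\xi)$ have no common zero with all $0<|X_i|\le1$. In particular $M\ne0$. By \eqref{e:inv}, they have no common zero with all $|X_i|\ge1$ either.

\medskip\noindent\emph{Step 2: the Hermitian form.}
Let $X$ be unitary. Integration over the mirabolic subgroup gives an invariant inner product on $\mathcal W(I)$ \cite{Bernstein}. Compute the induced inner product on $\mathcal W_X\simeq\pi_X$ over the open orbit, which has full measure. Up to a constant independent of $X$, it is
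\[
\langle W,W'\rangle=\int_{N_J\bs J}W(wg)\overline{W'(wg)}\,dg .
\]
Computing it over $K$ instead, and using Cauchy's identity, we find that $\langle W_X,W_X\rangle$ is a constant multiple of
\[
\sum_{\nu_1\ge\dots\ge\nu_n=0}q^{-\sum\nu_i}|s_\nu(X)|^2=(1-q^{-n})\prod_{i,i'}(1-q^{-1}X_i/X_{i'})^{-1}=(1-q^{-n})\frac{L(1,\pi_X,\Ad)}{|Z(X)|^2}.
\]

For $X$ in general position, $\pi_X$ is irreducible under $\Sp_{2n}(E)$. Uniqueness of Fourier--Jacobi models (\cite{Sun} and \cite[\S16]{GGP}) then gives a scalar $\gamma(X)$ such that
\[
\int_J\langle gW,W'\rangle\langle\rho(g)\xi,\xi'\rangle\,dg=\gamma(X)\,A(W,\xi)\overline{A(W',\xi')}
\]
for all vectors. By Lemma~\ref{l:zeta}(2), we can choose $W=W'$ so that $g\mapsto W(wg)$ is a fixed function on $J$, independent of $X$, and $\xi=\xi'$ so that $A(W,\xi)\ne0$. Then neither the left side nor $A(W,\xi)$ depends on $X$. Hence $\gamma(X)$ is constant.

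Now take $W=\dd_iW_X$ and $W'=\dd_jW_X$, and use \eqref{e:Lhalf}. We obtain the formula in part (2) of the theorem, up to a factor $\gamma_0$ that is independent of $X$, $\xi$ and $\xi'$. By continuity it holds for all unitary $X$. Inserting it in \eqref{e:mass} gives
\[
\langle\xi,\xi'\rangle_M=\gamma_0\int P(\xi)\overline{P(\xi')}\,d\mu_\eta .
\]
So $\gamma_0>0$, and after rescaling $\mathrm{wh}$ we have $\gamma_0=1$. Then (2) holds and $P$ is an isometry. In particular $P$ is injective.

\medskip\noindent\emph{Step 3: the image is $\HH$.}
Since $\Phi_X$ is Weyl invariant in $X$, so is $P(\xi)\overline{P(\xi')}$ on the compact torus. Hence every quotient $P(\xi)/P(\xi')$ is Weyl invariant. Let $\iota$ be the inversion of $X_n^{1/2}$. Then $\iota P(\xi)=uP(\xi)$ for a rational function $u$ that does not depend on $\xi$.

The reduced denominator of $u$ in $\C[X_1^{\pm1/2},\dots,X_n^{\pm1/2}]$ divides every $P(\xi)$. By Step 1, if all variables but one are fixed on the unit circle, it has no zero in $\C^\times$ as a function of the remaining variable. So it is a monomial, and $u$ is a Laurent polynomial. From $u\cdot\iota u=1$ we get $u=\pm X_n^a$ for some $a\in\frac12\Z$.

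As $P(\xi)$ is symmetric, inverting all the variables multiplies it by $(\pm1)^n(X_1\cdots X_n)^a$. By \eqref{e:inv}, $a=0$. The sign is $+$, since otherwise every $P(\xi)$ would vanish at the point where all $X_i^{1/2}=1$.

Thus $P(M)$ is an ideal of $\HH$. Every Weyl orbit contains a point with all $|X_i|\le1$, so this ideal has no zeros. Hence $P(M)=\HH$.

\medskip\noindent\emph{Step 4: the levels.}
By Step 1, $P(V_j)\subset\HH_{j-c'}$. If $0\ne\xi\in V_j$, then \eqref{e:lead} is non-zero, by Lemma~\ref{l:whit} and the linear independence of Schur polynomials. So $P(\xi)\notin\HH_{j-c'-2}$. Since $P$ is bijective, it follows that
\[
P(V_j\oplus V_{j-2}\oplus\cdots)=\HH_{j-c'}.
\]
Since $P$ is an isometry, $P(V_j)=\HH_{j-c'}\ominus\HH_{j-c'-2}$. In particular, $c'$ is the least $j$ with $V_j\ne0$.

To find $c_0$, take $\sigma$ to be an irreducible principal series induced from $\chi_\psi$ times a unitary unramified character. Then $c=0$. Moreover, $\rho$ is compactly induced from the product of the Borel subgroup of $G'$ with $\{h(0,y,z)\}$, and the inducing character is trivial on integral points. So $V_0\ne0$, which gives $c_0=0$. Part (1) now follows from Lemma~\ref{l:poly}. \qed

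\subsection{Two further lemmas}
The first is needed for $f_m$, and the second for the non-tempered spectrum.

\begin{lemma}\label{l:U}
Let $n=2$ and $i\ge0$. Then $\rho(\mm(\varpi^i))V_{j-2i}$ is a subspace of $V_j$. Its image under $P$ is spanned by the $P_\lambda$ with $2\lambda_1=j-c$ and $\lambda_1-\lambda_2\ge i$.
\end{lemma}

\begin{proof}
The inclusion holds because $\mm(\varpi^i)K_{j-2i}\mm(\varpi^i)^{-1}\supset K_j$. For $\xi$ in this subspace, Lemma~\ref{l:whit} shows that $W_\xi(\mm(\varpi^\nu))=0$ if $\nu+j<i$. By \eqref{e:lead}, $X_1^i$ divides the restriction of $Y^{j-c}P(\xi)$ to $X_2=0$.

The restriction of $Y^{2\lambda_1}P_\lambda$ is a non-zero multiple of $X_1^{\lambda_1}B_{\lambda_2+1/2}(X_1)/B_{1/2}(X_1)$, which vanishes at $0$ to order exactly $\lambda_1-\lambda_2$. So the image lies in the stated span. The two have the same dimension by Theorem~\ref{t:local}.
\end{proof}

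\begin{lemma}\label{l:degenerate}
Let $d\ge2$, and let $\chi$ be a unitary unramified character of $E^\times$. Let $\sigma'$ be induced from $\chi_\psi(\chi\circ\det)\boxtimes\sigma_0$ on the standard parabolic subgroup $\mathbf P_d\subset G'$ with Levi factor $\GL_d\times\Sp_{2r-2d}$, where $\sigma_0$ is genuine. Suppose that $X$ is unitary and that $\pi_X\times(\sigma'\otimes\omega_{\psi^{-1}})$ has a non-zero $J$-invariant form. Then $d=2$ and $\chi(\varpi)\in\{X_1^{\pm1},\dots,X_n^{\pm1}\}$.
\end{lemma}

\begin{proof}
Let $U_0$ be generated by the unipotent radical of $\mathbf P_d$ and the $h(0,y,0)$ with $y\in E^d\times0$. Restriction of Schwartz functions to $0\times E^{r-d}$ shows that $\sigma'\otimes\omega_{\psi^{-1}}$ is compactly induced from $\mathbf P_d\cdot\{h(x,y,z):x\in0\times E^{r-d}\}$. In the inducing representation $U_0$ acts trivially, and $\GL_d$ acts by a real twist of $\chi\circ\det$. By Frobenius reciprocity, $\Sigma=(\pi_X)_{U_0}$ has a real twist of $\chi^{-1}\circ\det$ as a $\GL_d$-quotient.

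Together with $\GL_d$, the elements $\mm(1+\sum_{i\le d}x_iE_{in})$ generate a copy of $\mathcal P_{d+1}$ that normalizes $U_0$. Here the $E_{in}$ are matrix units. So $\Sigma$ is a $\mathcal P_{d+1}$-module, and $\Sigma_i$ is a quotient of the Jacquet module of $\pi_X$ for $\GL_i\times\Sp_{2n-2i}$.

For some $i$, our character is a quotient of the representation induced from $\Sigma_i\boxtimes\Gamma_{d-i}$. A Gelfand--Graev representation $\Gamma_t$ has a one-dimensional quotient only if $t\le1$. So $i\ge d-1\ge1$, and $\Sigma_i$ has a real twist of $\chi^{-1}\circ\det$ as a quotient. Hence the first $i$ entries of a Weyl conjugate of $X$ are $\chi(\varpi)^{-1}q^{s-1},\dots,\chi(\varpi)^{-1}q^{s-i}$ for some real $s$. As $X$ is unitary, $i=s=1$, and the lemma follows.
\end{proof}

\section{Global results}
Throughout this section $k>n$ and $r=n-1$.

\subsection{Jacobi forms and their adelizations}\label{s:adelic}
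Let $\phi$ be a Jacobi cusp form of weight $k$, index $m$ and degree $r$. The function $m^{-rk/2}\phi(\tau/m,z/m)$ has index $1$ for the group $\dd(m)J(\Z)\dd(m)^{-1}$. By strong approximation it lifts to a cusp form $\iota_m\phi$ on $J(\Q)\bs J(\A)$. This form has central character $\psi$, is fixed by $\prod_pK_{v_p(m)}$, and has norm $\|\phi\|$.

The cusp forms with central character $\psi$ form the direct sum of the spaces $\bar\rho=\bar\sigma\otimes\omega_\psi$, where $\sigma$ runs through an orthogonal decomposition of the genuine cuspidal spectrum of $\Mp_{2r}(\A)$; see \cite[\S1]{Ikeda} and \cite[Chapter 7]{BS}. Holomorphic vectors of weight $k$ occur when $\bar\sigma_\infty$ is the holomorphic discrete series of scalar weight $k-\frac12$. They are the multiples of $\bar\xi_\infty$, where the unit vector $\xi_\infty\in\rho_\infty$ is the product of the extreme weight vector and the Gaussian. So $\iota_m$ identifies the Jacobi cusp forms of index $m$ with the complex conjugate of
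\[
\bigoplus_\sigma\ \xi_\infty\otimes V(\sigma,m),\qquad V(\sigma,m)=\bigotimes_p\rho_p^{K_{v_p(m)}} .
\]
This defines the components $\phi_m^\sigma$.

\subsection{Classical interpretation of the period}
Let $\Psi$ be the adelization of $F$ on $\mathrm{PGSp}_{2n}(\A)$, and let $\Psi_m$ be its right translate by the finite part of $\dd(m)$. On $\Sp_{2n}(\R)$, the form $\Psi_m$ corresponds to $m^{-nk/2}F(Z/m)$. So its $\psi$-th Fourier coefficient along the center of $J$, restricted to $J(\A)$, is $e^{-2\pi}m^{-k/2}\iota_m\phi_m$. Put
\[
\ell(\xi)=m^{n/2}\FJ(\Psi_m,\xi_\infty\otimes\xi)\qquad(\xi\in V(\sigma,m)).
\]
By Parseval's identity,
\begin{equation}\label{e:parseval}
\|\phi_m^\sigma\|^2=e^{4\pi}m^{k-n}\sum_\xi|\ell(\xi)|^2,
\end{equation}
where $\xi$ runs over an orthonormal basis of $V(\sigma,m)$.

\begin{proof}[Proof of Theorem~\ref{t:index}]
Since $\sigma$ occurs for some index, every $\sigma_p$ is generic. By Theorem~\ref{t:local}, $V(\sigma,m)=0$ unless $C\mid m$, and $V(\sigma,C)$ is spanned by the unit vector $\xi^0=\otimes_pP^{-1}(1)$. For $C\mid m$, the vectors $\otimes_pP^{-1}(P_{\lambda(p)})$ with $2\lambda(p)_1=v_p(m/C)$ form an orthonormal basis of $V(\sigma,m)$.

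In $\bigoplus_mV(\sigma,m)=\bigotimes_pM_p$, such a vector is the image of $\xi^0$ under the Hecke operator $\otimes_pP_{\lambda(p)}$. So \eqref{e:eigen} gives
\begin{equation}\label{e:coord}
\ell\big(\otimes_pP^{-1}(P_{\lambda(p)})\big)=\ell(\xi^0)\prod_pP_{\lambda(p)}(X_p).
\end{equation}
Now apply \eqref{e:parseval} to $m$ and to $C$.
\end{proof}

\subsection{The archimedean integral}
\begin{lemma}\label{l:arch}
Let $\Psi_\infty$ be a unit lowest weight vector in the holomorphic discrete series of $\Sp_{2n}(\R)$ of scalar weight $k$. Then
\[
\int_{J(\R)}\langle g\Psi_\infty,\Psi_\infty\rangle\langle g\xi_\infty,\xi_\infty\rangle\,dg=\frac{(4\pi)^ke^{-4\pi}}{\Gamma(k)D_{n,k}} .
\]
\end{lemma}

\begin{proof}
The first matrix coefficient is the lift to the group of the holomorphic function
\[
\det\Big(\frac{Z+i}{2i}\Big)^{-k}=\det\Big(\frac{\tau+i}{2i}\Big)^{-k}\Big(\frac{\tau'+i-z(\tau+i)^{-1}\,{}^tz}{2i}\Big)^{-k}.
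\]
For $\operatorname{Im}t>0$ we have $\int_\R(\frac{x+t}{2i})^{-k}e^{-2\pi ix}dx=(4\pi)^ke^{2\pi it}/\Gamma(k)$. So integrating it against $\psi^{-1}$ over the center of $J(\R)$ gives $(4\pi)^ke^{-4\pi}/\Gamma(k)$ times the lift of
\[
\det\Big(\frac{\tau+i}{2i}\Big)^{-(k-1/2)}\cdot\det\Big(\frac{\tau+i}{2i}\Big)^{-1/2}e^{-2\pi i\,z(\tau+i)^{-1}\,{}^tz}.
\]
These two factors are the lowest weight matrix coefficients of $\bar\sigma_\infty$ and of $\omega_\psi$. Their product is $\overline{\langle g\xi_\infty,\xi_\infty\rangle}$.

It remains to integrate $|\langle g\xi_\infty,\xi_\infty\rangle|^2$ modulo the center. By Schur orthogonality, the Heisenberg group contributes $2^{-r}$, and $\Sp_{2r}(\R)$ contributes the inverse of the formal degree of $\sigma_\infty$. Take first the measure $\det(v)^{-r-1}du\,dv\,d\kappa$, where $\tau=u+iv$ and the maximal compact subgroup has mass $1$. By the formulas of Hua and Siegel (see \cite{Klingen}), the formal degree and the covolume of $\Sp_{2r}(\Z)$ are
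\[
2^{-r(r+2)}\pi^{-r(r+1)/2}\prod_{1\le i\le j\le r}(2k-1-i-j)\qquad\text{and}\qquad\prod_{i=1}^r\pi^{-i}(i-1)!\,\zeta(2i).
\]
The formal degree for our measure is their product, which equals $2^{-r}D_{n,k}$.
\end{proof}

\subsection{The non-tempered spectrum}
Let $\Pi$ be a self-dual cuspidal representation of $\GL_N(\A)$ whose infinitesimal character consists of distinct numbers, all in $\Z$ or all in $\frac12+\Z$. Then $\Pi$ is tempered. In the integral case it has semisimple $\ell$-adic Galois representations, whose Frobenius eigenvalues are the Satake parameters and whose Hodge--Tate weights are the entries of the infinitesimal character. They are unramified, or crystalline at $\ell$, wherever $\Pi$ is unramified. For all this see \cite[Theorem 2.1.1]{BLGGT}. They are irreducible for a set of $\ell$ of positive density \cite{PT}.

In particular, $\pi_F$ is tempered when $F$ is of general type.

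\begin{proposition}\label{p:nontempered}
Let $F$ be of general type with $k\ge2n$. If $\phi_m^\sigma\ne0$, then $\sigma$ is tempered.
\end{proposition}

\begin{proof}
For $n=2$, every $\sigma$ of weight $k-\frac12$ is tempered, by \cite{Wald} and Deligne's theorem. In general, let $\bigoplus_i\eta_i[d_i]$ be the Arthur parameter of $\sigma$ \cite[Theorem 1.1]{GI}. It is obtained by a theta lift in the stable range, so it has the infinitesimal character of $\sigma_\infty$, namely $\pm(k-\frac32),\dots,\pm(k-n+\frac12)$. Hence each $\eta_i$ is of the kind just described and does not have $0$ in its infinitesimal character. In particular it has even degree.

If all $d_i=1$, then $\sigma$ is tempered and has multiplicity one, by \cite[Theorem 1.4]{GI}. So suppose that $d_1\ge2$.

Let $L$ be the number field cut out by the central characters of the $\eta_i$, and let $p$ be a large prime that splits in $L$. Each $\eta_{i,p}$ is a sum of pairs $\chi\oplus\chi^{-1}$ of unitary unramified characters. For each $\chi$ in $\eta_{1,p}$, the representation $\sigma_p$ is therefore the spherical summand of a unitarily induced representation as in Lemma~\ref{l:degenerate}, with $d=d_1$. The global period gives a non-zero $J(\Q_p)$-invariant form. By the lemma, $d_1=2$, and
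\begin{equation}\label{e:contain}
\text{every Satake parameter of $\eta_{1,p}$ lies in }\{X_{p,1}^{\pm1},\dots,X_{p,n}^{\pm1}\}.
\end{equation}

Choose $\ell$ such that the Galois representation $\mathcal V$ of dimension $2n+1$ attached to $F$ is irreducible. Let $\mathcal G$ be the Zariski closure of its image. The component group of $\mathcal G$ gives an Artin representation that is unramified outside $\ell$ and crystalline at $\ell$. It is thus unramified everywhere, so $\mathcal G$ is connected. As $\mathcal V$ is irreducible and self-dual, $\mathcal G$ is semisimple.

The Hodge--Tate cocharacter factors through $\mathcal G$ and takes the values $0,\pm(k-n),\dots,\pm(k-1)$ on the weights of $\mathcal V$. So these weights have multiplicity one, and one of them is $0$. Since $2(k-n)>k-1$, no non-zero weight is the sum of two non-zero weights.

We claim that the $2n$ non-zero weights form a single Weyl orbit. No simple factor of $\mathcal G$ fixes the zero weight vector. Hence the roots that are weights of $\mathcal V$ span the weight space. Given a weight $\mu\ne0$, choose such a root $\alpha$ with $\langle\mu,\alpha^\vee\rangle>0$. Then $\mu-\alpha$ is a weight, so $\mu=\alpha$. Thus all non-zero weights are roots. In particular the highest weight is a root, so $\mathcal G$ is simple. The representation $\mathcal V$ is not the adjoint one, since its zero weight has multiplicity one and $\dim\mathcal V>3$. So its non-zero weights are the short roots, which proves the claim.

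As $d_1=2$, the infinitesimal character of $\eta_1$ is integral. Let $\mathcal V_1$ be its Galois representation; it has dimension at most $n-1$. Let $\mathcal G_1$ be the identity component of the Zariski closure of the image of the Galois group on $\mathcal V\oplus\mathcal V_1$. By \eqref{e:contain} and Chebotarev's theorem, every eigenvalue of an element of $\mathcal G_1$ on $\mathcal V_1$ is an eigenvalue on $\mathcal V$. Hence every weight of $\mathcal V_1$ is a weight of $\mathcal V$.

The Hodge--Tate weights of $\mathcal V_1$ are non-zero, so $\mathcal V_1$ has a non-zero weight. The Weyl group of $\mathcal G_1$ surjects onto that of $\mathcal G$. By the claim, $\dim\mathcal V_1\ge2n$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\sigma\in\B_k(C)$. The restriction of $\Psi$ to $\Sp_{2n}(\A)$ generates an irreducible representation \cite{NPS}. Conjugating by $\dd(C)$, we see that the same holds for $\Psi_C$, whose norm is $\|F\|$. Apply Conjecture~\ref{c:GGP} to $\Psi_C/\|F\|$ and $\xi_\infty\otimes\xi^0$.

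The local integral at $p$ is $p^{-nv_p(C)}\alpha_{X_p}(\xi_p^0,\xi_p^0)$. Here $P(\xi^0_p)=1$, so Theorem~\ref{t:local}(2) evaluates it. Together with Lemma~\ref{l:arch} and \eqref{e:parseval}, this gives
\begin{equation}\label{e:new}
\frac{\|\phi_C^\sigma\|^2}{\|F\|^2}=\frac{(4\pi)^k\,\zeta(2)\cdots\zeta(2n)}{\Gamma(k)D_{n,k}}\;C^{k-n}\,\frac{\LL(F,\sigma)}{2^{b(\sigma)}} .
\end{equation}
By Proposition~\ref{p:nontempered}, $\|\phi_m\|^2$ is the sum of $\|\phi_m^\sigma\|^2$ over tempered $\sigma$. The theorem follows from \eqref{e:new} and Theorem~\ref{t:index}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Skoruppa and Zagier \cite{SZ} match the Jacobi newforms of weight $k$ and index $C$ with the newforms $f$ of weight $2k-2$, level $C$ and root number $-1$. The matching respects Hecke operators and Atkin--Lehner involutions. By \cite{Wald} and strong multiplicity one, the corresponding $\sigma$ has $\eta=\pi_f$; see also \cite[Chapter 7]{BS}. As $b(\sigma)=1$ and $D_{2,k}=(2k-3)/24$, Theorem~\ref{t:main} gives \eqref{e:phi2}.

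Now let $k$ be even. The vector $(h_\nu)$ is a modular form for the Weil representation on $\C[\Z/2m\Z]=\bigotimes_pS_p$, where $S_p=\C[\Z_p/2m\Z_p]$. By \cite[Theorem 5.3]{EZ} and a change of variables,
\[
\sum_\nu\langle h_\nu,h_\nu\rangle=\frac\pi3\sqrt{4m}\,\|\phi_m\|^2,\qquad\langle f_m,f_m\rangle=(4m)^{1/2-k}\sum_{\nu,\nu'}\langle h_\nu,h_{\nu'}\rangle .
\]
For $2i\le v_p(m)$, let $S_p^i\subset S_p$ consist of the functions supported on $p^i\Z_p$ and invariant under translation by $2mp^{-i}\Z_p$. For larger $i$ put $S_p^i=0$. Take the even or the odd part of some $S_p^i\ominus S_p^{i+1}$ at each $p$, and form the tensor product. The non-zero spaces so obtained are irreducible and pairwise inequivalent \cite[Satz 1.8]{Skoruppa}. By Schur's lemma, the Gram matrix $(\langle h_\nu,h_{\nu'}\rangle)$ acts on each of them by a scalar.

The constant function $\mathbf 1$ is even at every $p$. For $d^2\mid m$, let $S(d)$ be the piece that is even at every $p$ and has $i=v_p(d)$. Let $\mathbf 1_d$ and $\phi_m^{(d)}$ be the corresponding components of $\mathbf 1$ and $\phi_m$. Then
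\begin{equation}\label{e:schur}
\langle f_m,f_m\rangle=\frac\pi3(4m)^{1-k}\sum_{d^2\mid m}\frac{\|\mathbf 1_d\|^2}{\dim S(d)}\,\|\phi_m^{(d)}\|^2 .
\end{equation}
Projection to $S_p^i\ne0$ multiplies the squared length of a constant function by $p^{-i}$. The even part of $S_p^i$ has dimension $|2|_p^{-1}(p^e+1)/2$, where $e=v_p(m)-2i$. Taking differences, and using $\|\mathbf 1\|^2=2m$, we get
\[
\frac{\|\mathbf 1_d\|^2}{\dim S(d)}=\frac md\prod_{p^e\parallel m/d^2}\frac2{p^e+p^{e-1}} .
\]

It remains to find $\|\phi_m^{(d)}\|$. Since $-1\in\SL_2(\Z_p)$ fixes every $V_j$, the parity at $p$ of the forms belonging to $\sigma$ is determined by the central character of $\sigma_p$. It is therefore independent of $m$. At $m=C$ it is $+1$ for $p\nmid C$, and it is the Atkin--Lehner eigenvalue of $f$ for $p\mid C$. So exactly the $f\in\B_k^+(C)$ contribute.

The theta components of a form take values in $\bigotimes_pS_p^{v_p(d)}$ exactly when the form is $\phi(\tau,dz)$ with $\phi$ of index $m/d^2$. Under $\iota_m$, such a form becomes a multiple of the translate of $\iota_{m/d^2}\phi$ by the finite part of $\mm(d)$. By Lemma~\ref{l:U}, the part of $V(\sigma,m)$ belonging to $S(d)$ is therefore spanned by the basis vector with $\lambda(p)_1-\lambda(p)_2=v_p(d)$ for all $p$. This vector exists when $m=Cld^2$ for an integer $l$.

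By \eqref{e:parseval}, \eqref{e:coord} and \eqref{e:new}, the ratio $\|\phi_m^{(d)}\|^2/\|F\|^2$ is thus the part of \eqref{e:phi2} with the given $d$ and with $f\in\B_k^+(C)$. Substituting in \eqref{e:schur} and dividing by $\langle F,F\rangle=\frac{\pi^3}{270}\|F\|^2$ gives \eqref{e:fm}.
\end{proof}

\subsection{Upper bounds and non-vanishing}
\begin{proof}[Proof of Corollary~\ref{c:apps}]
(1) By \eqref{e:new}, each $\LL(F,f)$ is non-negative. We have $C^{-\epsilon}\ll L^\flat(1,\pi_f,\Sym^2)\ll C^\epsilon$; see \cite{HL}. Lemma~\ref{l:poly} gives $A_f(l,d)\ll(ld)^\epsilon$, and $A_f(1,1)=1$. So the bound for the sum of $L$-values implies both norm bounds, by Theorem~\ref{t:two}. For the converse, keep only the terms with $C=m$ in \eqref{e:phi2}. The Lindel\"of hypothesis suffices because $|\B_k(C)|\ll_kC$.

(2) We recall a standard argument. Let $m$ be minimal with $\phi_m\ne0$. Interchanging $\tau$ and $\tau'$ shows that $\phi_m$ vanishes to order at least $m$ in $e^{2\pi i\tau}$. Its first non-zero Taylor coefficient at $z=0$ has order $\nu\le2m$ and is a modular form of weight $k+\nu$ for $\SL_2(\Z)$; see \cite[\S\S1, 3]{EZ}. Hence $12m\le k+2m$, that is, $m\le k/10$. For this $m$, some term of \eqref{e:phi2} is non-zero.
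\end{proof}

\end{document}
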